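# Degenerations of Krichever–Novikov Algebras on Tori by Cancelling a Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlichenmaier determined the limits of the two and three point vector field algebras of an elliptic curve when the curve degenerates to a nodal or cuspidal cubic. A short proof of his theorem is given. The algebra on the torus, its limit and the algebras on the Riemann sphere are all given by one formula in the square root of a polynomial. In the limit this polynomial acquires a square factor. Cancelling it identifies all limit algebras at once, together with their almost gradings.

## 1. Introduction

The Virasoro algebra, taken here without central extension, consists of the meromorphic vector fields on the sphere with poles at most at $0$ and $\infty$. Krichever and Novikov [5] introduced almost graded analogues in higher genus, and Schlichenmaier [7] extended them to more than two markings. For tori with symmetric markings, Deck and Ruffing found structure constants which still make sense when the torus degenerates [2, 6]. Schlichenmaier identified the limit algebras geometrically [8, Theorem 1]. Fialowski and Schlichenmaier later used the two point case to obtain global deformations of the Virasoro algebra [3, 4].

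The identification in [8] starts from the structure equations of Deck and Ruffing. The generators are pulled back in the cuspidal case and in five nodal subcases, and are then compared with separately constructed bases on the sphere. The accounts of the two point situation in [3, 4] also proceed case by case.

Here these computations are replaced by a single inclusion, (4-1). Whether the limit is a full vector field algebra then depends only on whether a linear polynomial is a unit in a ring of Laurent polynomials. No table of structure constants or divisors is needed, and node and cusp are treated together.

The statement, the generators and the coordinate on the desingularization are those of [8]. Proposition 1 is known. It can be found in Cox, Guo, Lu and Zhao [1, Section 2], who also note that a linear polynomial gives the Virasoro or the three point algebra, and that an odd power of the variable gives the Virasoro algebra. The two facts about $\wp$ used in Proposition 3 are classical [9, Chapter XX]. Our contribution is the short route from these ingredients to the theorem. Their proofs are included, and no result of [1–8] is assumed.

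Section 2 fixes the setting. Section 3 gives the common formula for the algebras, and Section 4 carries out the degeneration. The main result is Theorem 1 in Section 5.

## 2. The setting and an outline of the proof

Let $\wp$ be the Weierstraß function of the lattice $\langle 1,\tau\rangle$, with $\operatorname{Im}\tau>0$. For a scale factor $c\neq0$, the functions $X=c^2\wp(z)$ and $Y=c^3\wp'(z)$ identify the torus with the cubic
$$Y^2=4(X-e_1)(X-e_2)(X-e_3),\qquad e_1+e_2+e_3=0. \tag{2-1}$$
Here $e_1,e_2,e_3$ are the values of $X$ at $\frac12,\frac{1+\tau}2,\frac\tau2$.

The markings are $z=0$ and $z=\frac12\pm q$. There are three cases:

- $s=0$, with $q=0$ (two points);
- $s=1$, with $q=\frac\tau4$ (three points);
- $s=2$, with $q=\frac12+\frac\tau4$ (three points).

The fibres of $X$ are the pairs $\pm z$. So the markings on the cubic are $\infty$ and the points with $X=a$, where $a=a_s:=X(\frac12+q)$. Let $m\in\{1,2\}$ be the number of finite markings.

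The Krichever–Novikov algebra consists of the meromorphic (equivalently, rational) vector fields which are regular outside the markings. We shall see that it has the basis
$$V_{2k}=(X-a)^k\,Y\frac d{dX},\qquad V_{2k+1}=\tfrac12(X-a)^{k-1}\,Y^2\frac d{dX},\qquad k\in\mathbb Z. \tag{2-2}$$
These are the generators of [8, (3-10), (3-14)]. Their degrees are $\deg V_n=\lfloor n/m\rfloor$.

A *degeneration* is a sequence of such data, with $s$ fixed, along which $e_1,e_2,e_3,a$ converge and two of the $e_i$ have a common limit $e$. The third then tends to $-2e$. The degeneration is *nodal* if $e\ne0$ and *cuspidal* if $e=0$. We use the same letters for the limit values.

The *deformed algebra* has the basis $V_n$, with the same degrees, and the limits of the structure constants. The map $\Phi$ induced by the degeneration reads (2-2) on the singular cubic and pulls it back to the desingularization.

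The names of the two three point cases need a convention. Replacing $\tau$ by $\tau+2$ fixes the $e_i$ but interchanges $s=1$ and $s=2$. This matters only for the nodal degeneration $e_1=e_2$, which in [8] is the one where $\frac12$ and $\frac{1+\tau}2$ approach each other. Accordingly, in this case $\tau$ tends to $0$ in the sense that
$$\operatorname{Im}(-1/\tau)\to\infty. \tag{2-3}$$
This is automatic if $\tau$ is taken in the usual fundamental domain $|\operatorname{Re}\tau|\le1$, $|2\tau\pm1|\ge1$ of $\Gamma(2)$. It is used only to name the exceptional pair of markings.

The proof has three steps. We attach an algebra $\mathcal L(y)$ to the square root $y$ of any polynomial of odd degree. On the singular cubic we have $y=(X-e)t$, so that $\mathcal L(y)\subseteq\mathcal L(t)$, with equality exactly when $a=e$. Finally we determine when $a=e$.

## 3. From marked tori to square roots of polynomials

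Put
$$u=X-a,\qquad R=\mathbb C[u,u^{-1}],\qquad \partial=\frac d{dX}.$$
Let $h\in\mathbb C[X]$ have odd degree, multiple zeros being allowed, and let $y^2=h$. Then $y\notin\mathbb C(X)$, and $\partial$ extends to the field $\mathbb C(X,y)$ by $\partial y=h'/(2y)$. Define
$$\mathcal L(y)=R\,y\,\partial\ \oplus\ R\,y^2\,\partial. \tag{3-1}$$
This space has the basis
$$V_{2k}(y)=2u^ky\,\partial,\qquad V_{2k+1}(y)=2u^{k-1}y^2\,\partial,\qquad k\in\mathbb Z. \tag{3-2}$$

**Proposition 1.**

*(a) $\mathcal L(y)$ is a Lie algebra. Its structure constants in the basis (3-2) are polynomials in $a$ and the coefficients of $h$. The bracket $[V_n,V_{n'}]$ involves only $V_r$ with $|r-n-n'|$ bounded in terms of $\deg h$.*

*(b) If $h$ has only simple zeros, then $\mathcal L(y)$ is the algebra of all regular vector fields on the affine curve $y^2=h(X)$, $X\ne a$.*

*Proof.* (a) For $i,j\in\{1,2\}$ the Leibniz rule gives
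$$[u^ky^i\partial,\ u^ly^j\partial]=u^{k+l}\Big((l-k)\frac hu+\frac{j-i}2\,h'\Big)\,y^{i+j-2}\,\partial .$$
For $i\neq j$ this lies in $Ry\,\partial$. For $i=j$ the term with $h'$ is absent, so it lies in $Ry^2\partial$. Expanding $h$ in powers of $u$ gives the other two assertions.

(b) The ring of regular functions is $R\oplus Ry$. The vector field $D=2y\,\partial$ has the components $DX=2y$ and $Dy=h'(X)$, which have no common zero on the curve. Hence the curve is nonsingular, and $D$ is regular and nowhere zero. The regular vector fields are therefore $(R\oplus Ry)D=\mathcal L(y)$. ∎

Take $y=Y/2$, so that (3-2) becomes (2-2). By (b), $\mathcal L(y)$ is the Krichever–Novikov algebra of the marked torus, and by (a) it is almost graded. Part (a) holds also when zeros of $h$ coincide. Hence the structure constants converge under a degeneration, and the deformed algebra is $\mathcal L(y)$ with
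$$y^2=(X-e)^2(X+2e). \tag{3-3}$$

## 4. From the singular cubic to the projective line

Cancel the square in (3-3) by putting $t=y/(X-e)$. Then
$$t^2=X+2e,\qquad \mathbb C(X,y)=\mathbb C(t).$$
Thus the projective $t$-line is the desingularization, for the node and for the cusp. The two curves have the same function field, so a rational vector field and its pullback are the same derivation of this field.

**Proposition 2.** *The map $\Phi$ is the inclusion of Lie algebras*
$$\mathcal L(y)=(X-e)R\,t\,\partial\ \oplus\ (X-e)^2R\,t^2\partial\ \ \subseteq\ \ R\,t\,\partial\ \oplus\ R\,t^2\partial=\mathcal L(t). \tag{4-1}$$
*It is an equality if $a=e$, and has codimension $3$ otherwise.*

*Proof.* Substitute $y=(X-e)t$ in (3-1). If $a=e$, then $X-e=u$ is a unit of $R$. Otherwise $R/(X-e)^jR$ has dimension $j$. ∎

It remains to locate the markings.

**Proposition 3.** *In the limit $a=e$, except in the following two nodal cases:*

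*(i) $s=0$ and $e_2=e_3$, where $a=-2e$;*

*(ii) $s=2$ and $e_1=e_2$, where $a=-5e$.*

*Proof.* For $s=0$ this is clear from $a=e_1$.

Let $s=1$ or $2$. On the torus, consider $(X(z)-e_3)\big(X(z-\frac\tau2)-e_3\big)$. The double pole of each factor is cancelled by the double zero of the other, so the product is constant. At a finite marking we have $z-\frac\tau2\equiv-z$. Comparing the value there with the value at $z=\frac12$ gives
$$(a-e_3)^2=(e_1-e_3)(e_2-e_3). \tag{4-2}$$
If $e_3$ meets $e_1$ or $e_2$ in the limit, it follows that $a=e_3=e$. This includes the cuspidal case.

There remains the nodal case $e_1,e_2\to e$ and $e_3\to-2e$. The function $x\mapsto\tau^2\wp(\tau x)$ is the Weierstraß function of the lattice $\langle1,\sigma\rangle$, where $\sigma=-1/\tau$. In its defining series, the real lattice points contribute
$$\frac{\pi^2}{\sin^2\pi x}-\frac{\pi^2}3 .$$
For fixed $x$, the other lattice points $w$ contribute $O(\sum|w|^{-3})=O((\operatorname{Im}\sigma)^{-2})$, which tends to $0$ by (2-3). Therefore
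$$\frac{a_2}{e_3}=\frac{\wp(\tau/4)}{\wp(\tau/2)}\ \longrightarrow\ \frac{2-\frac13}{1-\frac13}=\frac52,$$
so $a_2\to-5e$. On the torus $a_1\neq a_2$, so these are the two roots of (4-2). Hence $a_1=2e_3-a_2\to e$. ∎

## 5. The limit algebras on $\mathbb P^1$

We use the names of [8]. The Virasoro algebra $\mathcal V$ consists of the rational vector fields regular outside $0,\infty$. For $\alpha\ne0$, the algebra $\mathcal Z^\alpha$ consists of those regular outside $\alpha,-\alpha,\infty$. Their homogeneous elements of degree $n$ are spanned, respectively, by
$$L_n=t^{n+1}\frac d{dt}\qquad\text{and by}\qquad H_n=(t^2-\alpha^2)^{n-1}\frac d{dt},\quad G_n=tH_n .$$
Finally, $\mathcal W^\alpha\subset\mathcal V$ is spanned by
$$M_{2k}=t^{2k}(t^2-\alpha^2)\frac d{dt},\qquad M_{2k+1}=t^{2k-1}(t^2-\alpha^2)^2\frac d{dt},\qquad k\in\mathbb Z.$$

**Definition.** A Lie homomorphism $\Phi$ *respects the almost gradings*, with factor $\kappa>0$, if there is a constant $K$ such that, for every homogeneous $v$, all homogeneous components of $\Phi(v)$ have degree within $K$ of $\kappa\deg v$.

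In [8] the factor is required to be an integer. When two markings turn into three, that requirement has to be read for $\Phi^{-1}$. Indeed the map in question, in [8] as here, sends $V_{2k}$ of degree $2k$ to $H_{k+2}$ of degree $k+2$. The theorem below gives the factor in every case.

**Theorem 1** (Schlichenmaier). *The map $\Phi$ is an isomorphism of the deformed two or three point algebra onto*

*(A) the full algebra $\mathcal V$, for every cuspidal degeneration;*

*(B) the subalgebra $\mathcal W^{\sqrt{3e}}$ of $\mathcal V$, for the nodal two point degeneration in which $(e_1,0)$ stays nonsingular;*

*(C) the full algebra $\mathcal Z^{\sqrt{3e}}$, for the nodal two point degenerations in which $(e_1,0)$ becomes the node, and for all nodal three point degenerations other than (D);*

*(D) the subalgebra of $\mathcal Z^{i\sqrt{3e}}$ with basis*
$$(t^2+3e)^k(t^2-3e)\frac d{dt},\qquad t\,(t^2+3e)^{k-1}(t^2-3e)^2\frac d{dt},\qquad k\in\mathbb Z,$$
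*for the nodal three point degeneration with $e=e_1=e_2$ and $q=\frac12+\frac\tau4$.*

*Put $m'=1$ in (A), (B) and $m'=2$ in (C), (D). Then $\Phi$ respects the almost gradings with factor $m/m'$. In (A) and (C), $\Phi^{-1}$ respects them with factor $m'/m$.*

*Proof.* Put $\beta^2=a+2e$, so that $u=t^2-\beta^2$. Apply Proposition 1(b) to the linear polynomial $X+2e$. It shows that $\mathcal L(t)=\mathcal V$ if $\beta=0$, and $\mathcal L(t)=\mathcal Z^\beta$ otherwise. Since $2t\,\partial=d/dt$, the basis $U_n:=V_n(t)$ of this algebra is
$$U_{2k}=(t^2-\beta^2)^k\frac d{dt},\qquad U_{2k+1}=t\,(t^2-\beta^2)^{k-1}\frac d{dt}. \tag{5-1}$$
Since $X-e=t^2-3e$, the inclusion (4-1) reads
$$\Phi(V_{2k})=(t^2-3e)\,U_{2k},\qquad \Phi(V_{2k+1})=(t^2-3e)^2\,U_{2k+1}. \tag{5-2}$$

By Proposition 3, the cases (A) and (C) are exactly those with $a=e$. Then $\beta^2=3e$, and $\Phi$ is onto $\mathcal L(t)$ by Proposition 2. The two exceptions in Proposition 3 have $\beta^2=0$ and $\beta^2=-3e$. For these, (5-2) is the basis $M_n$ of (B) and the basis stated in (D), respectively.

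We turn to the degrees. The elements (5-1) are $L_{2k-1},L_{2k-2}$ if $\beta=0$, and $H_{k+1},G_k$ otherwise. Hence $U_n$ is homogeneous, and
$$\deg U_n=\frac n{m'}+O(1),\qquad \deg V_n=\frac nm+O(1).$$
Now $t^2-3e=u+(a-e)$ and $uU_n=U_{n+2}$. By (5-2), $\Phi(V_n)$ is therefore a linear combination of $U_n,U_{n+2},U_{n+4}$. This gives the factor $m/m'$. If $a=e$, then $\Phi(V_{2k})=U_{2k+2}$ and $\Phi(V_{2k+1})=U_{2k+5}$, which gives the factor $m'/m$ for the inverse. ∎

In (B) and (D) the degrees were measured in the ambient algebra. If the subalgebra is instead graded by its own basis (5-2), for instance by $\deg M_n=n$, then $\Phi$ preserves degrees exactly.

## 6. Further results

Propositions 1 and 2 are not tied to genus one. Let hyperelliptic curves $y^2=h(X)$, with $h$ monic of fixed odd degree, be marked at $\infty$ and above $X=a$. Write the limit polynomial as $p^2h_0$, where $h_0$ has simple zeros, and put $y_0=y/p$. By Proposition 1(a) the limit algebra is
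$$\mathcal L(y)=pR\,y_0\,\partial\ \oplus\ p^2R\,y_0^2\,\partial\ \subseteq\ \mathcal L(y_0).$$
By Proposition 1(b), $\mathcal L(y_0)$ is the full vector field algebra of the marked desingularization. The codimension is $3\delta$, where $\delta$ is the number of zeros of $p$ other than $a$, counted with multiplicity.

The limit algebra should not be confused with the algebra of all derivations of the singular curve, which is the object studied in [1]. In the cases (B) and (D), the vector field $(X-e)t^2\partial$ preserves the coordinate ring $R\oplus Ry$, but by (4-1) it does not lie in $\mathcal L(y)$.
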